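\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\cat}{cat_{LS}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\ber}{\mathfrak b}

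\begin{document}

\title[Skeleta of manifolds of given LS category]{Skeleta of manifolds
of given Lusternik-Schnirelmann category}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dranishnikov, Katz and Rudyak proved that a closed manifold of
Lusternik-Schnirelmann category~$2$ and dimension at least~$3$ has
free fundamental group. We extend this restriction on the
$2$-skeleton to all skeleta and all values of the category, and we
prove the converse. For $m\ge2$, a finite connected $k$-complex $K$ is
a $k$-skeleton of a closed manifold of dimension greater than $k$ and
category at most $m$ if and only if $K\times S^k$ has category at
most~$m$. In particular, removing a point lowers the category of a
closed manifold unless the punctured manifold violates Ganea's
conjecture. For a large class of groups we also decide which of them
are fundamental groups of closed $n$-manifolds of category~$m$, for
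$3\le m<n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Lusternik-Schnirelmann category (LS category) is normalized here
so that a point has category~$0$, as in \cite{CLOT}. The closed
manifolds of category~$1$ are then the homotopy spheres.

Dranishnikov, Katz and Rudyak \cite[Theorem 1.1]{DKR} showed that a
closed manifold $M$ with $\cat M=2$ and $\dim M\ge3$ has free
fundamental group, as conjectured in \cite{GG}. Equivalently, the
$2$-skeleton of such a manifold has smaller category than~$M$. They
obtained a similar result for a $k$-skeleton of the largest possible
category~$k$ \cite[Theorem 5.2]{DKR}. They also asked whether
$\cat M=2$ forces the punctured manifold $M^\bullet=M\setminus\{\pt\}$
to have category~$1$ \cite[Question 1.5]{DKR}.

It does not. Iwase \cite{I2,I3} found sphere bundles over spheres with
$\cat M^\bullet=\cat M=2$, and Lambrechts, Stanley and Vandembroucq
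\cite{LSV} gave another manifold with $\cat M^\bullet=\cat M$. For
general manifolds one has the weak inequality $\cat M^{(k)}\le\cat M$,
which holds for all noncontractible complexes as well, see
\cite{Ri,DS}.

In this paper we find the exact restriction that the category of a
closed manifold imposes on its skeleta. For $k\ge1$, a
\emph{$k$-skeleton} of a connected space $X$ is a finite complex $K$
of dimension at most $k$ together with a $k$-connected map $K\to X$.
Up to homotopy, $M^\bullet$ is an $(n-1)$-skeleton of the closed
$n$-manifold~$M$. Manifolds need not be smooth or orientable.

\begin{theorem}\label{t:main}
Let $M$ be a closed connected $n$-manifold with $\cat M\le m$, where
$m\ge2$. Let $K$ be a $k$-skeleton of $M$ with $k<n$. Then
\[
\cat(K\times S^N)\le m\qquad\text{for all } N\ge\max\{1,\,k-2m+3\}.
\]
\end{theorem}

The case $k=m=2$ is the theorem of Dranishnikov, Katz and Rudyak, see
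Remark~\ref{r:dkr}. Recall that $X$ \emph{violates Ganea's conjecture}
if $\cat(X\times S^N)=\cat X$ for some $N\ge1$. The first such
complexes were found by Iwase \cite{I1}. The case $k=n-1$ shows that
they account for every failure of the equality
$\cat M^\bullet=\cat M-1$.

\begin{cor}\label{c:puncture}
Let $M$ be a closed connected manifold of dimension $n\ge3$ with
$\cat M\ge2$. Then
\[
\cat(M^\bullet\times S^{n-2})\le\cat M.
\]
Hence $\cat M^\bullet=\cat M-1$, or else $M^\bullet$ violates Ganea's
conjecture.
\end{cor}

For low skeleta no sphere is needed. The following statement contains
\cite[Theorem 5.2]{DKR} for $k\ge3$, which is the case $\cat K=k$.

\begin{cor}\label{c:low}
If $k\le2m-3$ in Theorem~\ref{t:main}, then $\cat K\le m-1$.
\end{cor}

Theorem~\ref{t:main} is sharp for every complex $K$.

\begin{theorem}\label{t:real}
Let $K$ be a finite connected noncontractible complex of dimension at
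most $k$, and let $n\ge2k+1$. Then $K$ is a $k$-skeleton and a
homotopy retract of a closed smooth $n$-manifold $M$ with
\[
\cat M=\cat(K\times S^{n-k}).
\]
\end{theorem}

For $k=2$ this recovers the realization of every non-free finitely
presented group by manifolds of category~$3$ in all dimensions
$n\ge5$ \cite[Theorem 5.10]{DKR}. The two theorems combine into a
characterization.

\begin{cor}\label{c:class}
Let $m\ge2$, and let $K$ be a finite connected complex of dimension at
most $k$. Then $K$ is a $k$-skeleton of a closed manifold $M$ with
$\dim M>k$ and $\cat M\le m$ if and only if
\[
\cat(K\times S^k)\le m.
\]
In that case such manifolds exist in every dimension $n\ge2k+1$.
\end{cor}

It is natural to hope for the inequality
$\cat(K\times S^{n-k})\le\cat M$ for all $k<n$. This is false, already
in category~$2$: the sphere in Theorem~\ref{t:main} has to grow
with~$k$.

\begin{theorem}\label{t:sphere}
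For every $N\ge2$ there is a closed simply connected manifold $M$, of
some dimension $n>N$, such that $\cat M=2$ and
$\cat(K\times S^N)\ge3$ for every $k$-skeleton $K$ of $M$ with
$k\ge n-N$.
\end{theorem}

Finally we return to fundamental groups. Question 1.6 of \cite{DKR}
asks for the groups of closed $n$-manifolds of category exactly~$m$.
A necessary condition is Dranishnikov's inequality $\cd\pi\ge2m-n$
\cite{Dr}. We write $\hd_\Q$ for the homological dimension over~$\Q$.

\begin{theorem}\label{t:groups}
Let $3\le m<n$. Let $\pi$ be a finitely presented group that has
torsion or satisfies $\hd_\Q\pi=\cd\pi$. Then $\pi$ is the fundamental
group of a closed $n$-manifold of category $m$ if and only if
$\cd\pi\ge2m-n$.
\end{theorem}

The hypothesis holds for finite groups and for finitely presented
duality groups, among them the groups of closed aspherical manifolds.
We leave two points open.

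\begin{question}
What is the least $N$, as a function of $n$ and $m\ge2$, such that
$\cat(M^\bullet\times S^N)\le m$ for all closed $n$-manifolds of
category~$m$?
\end{question}

\begin{question}
What replaces Theorem~\ref{t:groups} for torsion-free groups with
$\hd_\Q\pi<2m-n\le\cd\pi$?
\end{question}

Here is the idea of the proof of Theorem~\ref{t:main}. A categorical
cover of $M$ by $m+1$ sets gives a map to the Ganea space $G_m(M)$.
The stable obstruction to compressing this map into $G_{m-1}(M)$ is a
class in a twisted generalized cohomology theory. Its product with the
Euler class of the path fibration vanishes, and Poincar\'e duality
then forces it to vanish away from the top cell. After multiplication
by a sphere the stable obstruction is the only one, and a set can be
dropped from the usual cover of the product.

The use of Poincar\'e duality with twisted coefficients comes from
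\cite{DKR}. Fiberwise stabilization was brought into the study of
Ganea's conjecture by Scheerer, Stanley and Tanr\'e \cite{SST} and by
Vandembroucq \cite{Va}. They stabilize the map $G_{m-1}(X)\to X$. We
stabilize $G_{m-1}(X)\to G_m(X)$, and this is what yields a condition
that is both necessary and sufficient.

Section~\ref{s:spectra} recalls stable Euler classes and proves the
duality statement. Section~\ref{s:ganea} turns the vanishing of an
Euler class into an upper bound for the category.
Theorems~\ref{t:main} and~\ref{t:real} and their corollaries are
proved in Section~\ref{s:main}, Theorem~\ref{t:sphere} in
Section~\ref{s:sphere}, and Theorem~\ref{t:groups} in
Section~\ref{s:groups}.

\section{Cohomology with coefficients in parametrized spectra}
\label{s:spectra}

All spaces have the homotopy type of CW-complexes. Fibers, pullbacks,
pushouts and sections are understood in the homotopy sense. A map is
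\emph{$c$-connected} if its fibers are $(c-1)$-connected.

A \emph{parametrized spectrum} $\cE$ over $X$ is a functor from the
fundamental $\infty$-groupoid of $X$ to spectra, see \cite{MS,ABG}.
Its values $\cE_x$ are its \emph{stalks}, and smash products are
formed stalkwise. We write $\bS_X$ for the constant sphere spectrum
and $\Gamma(X;\cE)$ for the homotopy limit of $\cE$, and we put
\[
H^0(X;\cE)=\pi_0\Gamma(X;\cE)=[\bS_X,\cE].
\]
For a map $f:Y\to X$ the pullback $f^*$ has a left adjoint $f_!$, and
the projection formula $f_!f^*\cE\simeq\cE\wedge f_!\bS_Y$ holds.
Induction over skeleta gives the following estimate:
\begin{equation}\label{e:conn}
\begin{gathered}
\text{if $\dim X\le k$ and $\pi_i\cE_x=0$ for all $x$ and all $i<c$,}\\
\text{then $\pi_i\Gamma(X;\cE)=0$ for $i<c-k$.}
\end{gathered}
\end{equation}

Given a map $q:E\to X$ with fibers $E_x$, put $\bS[q]=q_!\bS_E$. Its
stalks are the spectra $\Sigma^\infty(E_x)_+$. Collapsing the fibers
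gives a cofiber sequence
\begin{equation}\label{e:cofiber}
\bS[q]\longrightarrow\bS_X\xrightarrow{\ e(q)\ }\cT(q).
\end{equation}
The class $e(q)\in H^0(X;\cT(q))$ is the \emph{stable Euler class}
of~$q$. It goes back to Becker, Larmore and Crabb, see
\cite[\S3]{KW}. It commutes with pullback, and it vanishes if and only
if $\bS[q]\to\bS_X$ has a section.

We denote the fiberwise join of two maps to $X$ by $q*q'$. For
paracompact $X$, it has a section if and only if $X$ is the union of
two open sets, with a section of $q$ over the first and a section of
$q'$ over the second \cite{Sv}.

\begin{prop}\label{p:euler}
Let $q:E\to X$ and $q':E'\to X$ be maps.
\begin{enumerate}
\item If $q$ factors through $q'$ and $e(q)=0$, then $e(q')=0$. In
particular, a map with a section has zero Euler class.
\item We have $\cT(q*q')\simeq\cT(q)\wedge\cT(q')$ and
$e(q*q')=e(q)\wedge e(q')$.
\item Suppose that $\dim X\le k$ and that there is a $k$-connected map
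$E\to E'$ over $X$. If $e(q')=0$, then $e(q)=0$.
\item Suppose that the fibers of $q$ are $c$-connected, $c\ge0$, and
that $X$ is homotopy equivalent to a complex of dimension at most
$2c+1$. If $e(q)=0$, then $q$ has a section.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), compose a section of $\bS[q]\to\bS_X$ with
$\bS[q]\to\bS[q']$. For (2), note that $\bS[q*q']$ is the pushout of
\[
\bS[q]\longleftarrow\bS[q]\wedge\bS[q']\longrightarrow\bS[q'].
\]
The cofiber of its map to $\bS_X$ is therefore the smash product of
the two cofibers. In (3), the cofiber $\mathcal C$ of
$\bS[q]\to\bS[q']$ has $k$-connected stalks. Hence
$H^0(X;\mathcal C)=0$ by \eqref{e:conn}, and a section
$\bS_X\to\bS[q']$ lifts to $\bS[q]$. Item (4) is a consequence of the
Blakers--Massey and Freudenthal theorems, and is proved in
\cite[\S3]{KW}.
\end{proof}

We use Poincar\'e duality in the following form, due to Klein.

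\begin{theorem}[{\cite[Theorem A]{Kl}}]\label{t:klein}
Let $M$ be a closed connected $n$-manifold, and let
$\cP=\bS[\pt\to M]$. Then $\Gamma(M;\cP)$ is a sphere spectrum of
dimension~$-n$.
\end{theorem}

Indeed, $\Gamma(M;\cP)=(\Sigma^\infty\Omega M_+)^{h\Omega M}$ is the
dualizing spectrum of the loop group of $M$. The next statement plays
the part that the complementary cohomology class plays in \cite{DKR}.

\begin{prop}\label{p:duality}
Let $M$ be a closed connected $n$-manifold, let $Y$ be a finite
complex, and let $j:Y\times\pt\to Y\times M$ be the inclusion. Let
$f:L\to M$ be a map from a finite complex of dimension less than $n$.
If a class $u\in H^0(Y\times M;\cE)$ satisfies $u\wedge e(j)=0$, then
$(1\times f)^*u=0$.
\end{prop}

\begin{proof}
Smash the sequence \eqref{e:cofiber} for $j$ with $\cE$. By exactness,
$u$ is the image of a class
\[
\tilde u\in H^0(Y\times M;\cE\wedge\bS[j]).
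\]
It suffices to show that $(1\times f)^*\tilde u=0$.

Put $\cE_0=j^*\cE$, and let $p_Y$ and $p_M$ be the projections of
$Y\times M$. We have $\cE_0=j^*p_Y^*\cE_0$ and $\bS[j]=p_M^*\cP$. Two
applications of the projection formula give
\[
\cE\wedge\bS[j]\simeq j_!\cE_0\simeq p_Y^*\cE_0\wedge p_M^*\cP.
\]
The spaces $Y$, $L$ and $M$ have the homotopy type of finite
complexes, so homotopy limits over them commute with smash products.
Thus restriction along $1\times f$ is identified with the map
\[
1\wedge\rho:\ \Gamma(Y;\cE_0)\wedge\Gamma(M;\cP)\longrightarrow
\Gamma(Y;\cE_0)\wedge\Gamma(L;f^*\cP),
\]
where $\rho$ is restriction along $f$. By Theorem~\ref{t:klein},
$\rho$ is an element of $\pi_{-n}\Gamma(L;f^*\cP)$. This group is zero
by \eqref{e:conn}, since the stalks of $\cP$ are suspension spectra
and $\dim L<n$. Hence $1\wedge\rho$ is null-homotopic.
\end{proof}

\section{Ganea fibrations and upper bounds for $\cat$}
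\label{s:ganea}

Let $X$ be connected. The Ganea fibration $p_m:G_m(X)\to X$ is the
fiberwise join of $m+1$ copies of the path fibration. It has a section
if and only if $\cat X\le m$, see \cite{CLOT}. Let
$t_0,\dots,t_m:G_m(X)\to[0,1]$ be the join coordinates. The map $p_m$
is null-homotopic on each set $\{t_i>0\}$. The set $\{t_m<1\}$
deformation retracts onto $\{t_m=0\}=G_{m-1}(X)$. We denote the
inclusion by
\[
\iota:G_{m-1}(X)\to G_m(X).
\]
The fiber of $p_m$ is the join of $m+1$ copies of $\Omega X$, so it is
$(m-1)$-connected. It follows that the fibers of $\iota$ are
$(m-2)$-connected.

\begin{definition}\label{d:thin}
Let $m\ge2$. A map $f:K\to X$ is \emph{$m$-thin} if there is a map
$\sigma:K\to G_m(X)$ with $p_m\sigma\simeq f$ and
$\sigma^*e(\iota)=0$. A connected space is \emph{$m$-thin} if its
identity map is.
\end{definition}

If $f$ is $m$-thin, then so is every composite $hfg$. Indeed, one uses
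the lift $G_m(h)\sigma g$, the naturality of $\iota$, and
Proposition~\ref{p:euler}(1). In particular, thinness of a space is a
homotopy invariant.

\begin{lemma}\label{l:skeleton}
Let $f:K\to X$ be a $k$-skeleton. If the map $f$ is $m$-thin, then the
space $K$ is $m$-thin.
\end{lemma}

\begin{proof}
The map $\Omega f$ is $(k-1)$-connected. Since
$A*B\simeq\Sigma(A\wedge B)$, joining with a nonempty space raises the
connectivity of a map by at least one. We replace the factors of the
join one at a time and find that the natural map
\[
\alpha_s:G_s(K)\to f^*G_s(X)
\]
over $K$ is $(k-1+s)$-connected, cf.\ \cite{DS}. As $m\ge2$, in the
square
\[
\begin{CD}
G_{m-1}(K) @>\iota>> G_m(K)\\
@V\alpha_{m-1}VV @VV\alpha_mV\\
f^*G_{m-1}(X) @>>> f^*G_m(X)
\end{CD}
\]
the left map is $k$-connected and the right map is $(k+1)$-connected.
So the induced maps between the horizontal fibers are $k$-connected.

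Take $\sigma$ as in Definition~\ref{d:thin}, and view it as a section
of $f^*G_m(X)$. Since $\dim K\le k$, it lifts through $\alpha_m$ to a
section $\tau$ of $G_m(K)$. The square gives a $k$-connected map
$\tau^*G_{m-1}(K)\to\sigma^*G_{m-1}(X)$ over $K$. By
Proposition~\ref{p:euler}(3), $\tau^*e(\iota)=0$.
\end{proof}

The next proposition applies both to products with spheres and to
doubles of manifolds.

\begin{prop}\label{p:double}
Let $K$ be an $m$-thin finite complex, and let $q:B\to K$ be an
$(N-1)$-connected map from a finite complex, $N\ge1$. Let
\[
E=K_0\cup_q(B\times[0,1])\cup_qK_1
\]
be the double mapping cylinder, where $K_0$ and $K_1$ are copies of
$K$. If $E$ is homotopy equivalent to a complex of dimension at most
$2m+2N-3$, then $\cat E\le m$.
\end{prop}

\begin{proof}
Let $r:E\to K$ be the projection, let $s_0,s_1:K\to E$ be the
inclusions of the two ends, and let $t:E\to[0,1]$ be the cylinder
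coordinate. Choose a section $\sigma$ of $G_m(K)$ with
$\sigma^*e(\iota)=0$. Let $w$ be the pullback of $\iota$ along
$\sigma r$, so that $e(w)=0$.

The map $s_0$ is a cobase change of $q$, so its fibers are
$(N-2)$-connected. The fibers of $w*s_0$ are therefore
$(m+N-2)$-connected. By Proposition~\ref{p:euler}(2) we have
$e(w*s_0)=0$, and by Proposition~\ref{p:euler}(4) the map $w*s_0$ has
a section. Hence $E$ is the union of two open sets. On the first,
$\sigma r$ is homotopic to a map into $G_{m-1}(K)$. The second can be
deformed in $E$ into $K_0$.

Shrink this cover to a closed cover $\{C,C'\}$, and cut the two
homotopies off with Urysohn functions. We obtain maps
\[
\varphi\simeq\sigma r:E\to G_m(K),\qquad h\simeq 1_E:E\to E
\]
with $\varphi(C)\subset G_{m-1}(K)$ and $h(C')\subset K_0$. Define two
partitions of unity on $E$ by
\[
f_i=t_i\circ\varphi\quad(0\le i\le m),\qquad
g_1=t\circ h,\quad g_0=1-g_1.
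\]
Since $f_m=0$ on $C$ and $g_1=0$ on $C'$, we have
\begin{equation}\label{e:zero}
f_m\,g_1=0\quad\text{on }E.
\end{equation}

The map $h$ sends $\{g_l>0\}$ into $E\setminus K_{1-l}$, which
deformation retracts onto $K_l$. So the inclusion of $\{g_l>0\}$ in
$E$ is homotopic to $s_lrh$, and hence to $s_lr$. On $\{f_i>0\}$ the
map $r\simeq p_m\varphi$ is null-homotopic. Thus each set
$\{f_i>0,\ g_l>0\}$ is contractible in $E$.

We now group these sets as in the classical proof of the product
inequality. Put $a_i=f_0+\dots+f_{i-1}$, with $a_0=0$. For $x\in E$
consider the open intervals, possibly empty,
\[
I_i(x)=(a_i(x),a_{i+1}(x)),\quad J_0(x)=(0,g_0(x)),\quad
J_1(x)=(g_0(x),1).
\]
The sets
\[
O_{i,l}=\{x\in E: I_i(x)\cap J_l(x)\ne\emptyset\}
\subset\{f_i>0,\ g_l>0\}
\]
form an open cover of $E$. We have $a_i<g_0$ on $O_{i,0}$ and
$a_i>g_0$ on $O_{i-1,1}$, so these two sets are disjoint. By
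\eqref{e:zero}, $O_{m,1}$ is empty. Hence the $m+1$ open sets
\[
O_{0,0},\qquad O_{i,0}\sqcup O_{i-1,1}\quad(1\le i\le m)
\]
cover $E$. Each is contractible in $E$, because $E$ is path connected.
\end{proof}

\section{Skeleta of closed manifolds}
\label{s:main}

We first apply duality to a categorical cover. The auxiliary factor
$Y$ lets us treat closed manifolds and products with spheres together.

\begin{theorem}\label{t:thin}
Let $M$ be a closed connected $n$-manifold and $Y$ a finite connected
complex with $\cat(Y\times M)\le m$, where $m\ge2$. Let $f:L\to M$ be
a map from a finite complex of dimension less than $n$. Then
$1\times f:Y\times L\to Y\times M$ is $m$-thin.
\end{theorem}

\begin{proof}
Put $X=Y\times M$. Choose a section $\sigma$ of $p_m:G_m(X)\to X$, and
let $q$ be the pullback of $\iota$ along $\sigma$. The open sets
\[
U=\sigma^{-1}\{t_m<1\},\qquad V=\sigma^{-1}\{t_m>0\}
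\]
cover $X$. The map $\sigma|_U$ deforms into $G_{m-1}(X)$, so $q$ has a
section over $U$. The set $V$ is contractible in $X$, so
$j:Y\times\pt\to X$ has a section over $V$. Thus $q*j$ has a section,
and
\[
e(q)\wedge e(j)=0
\]
by Proposition~\ref{p:euler}(1) and (2). Proposition~\ref{p:duality}
gives $(1\times f)^*e(q)=0$. So $\sigma\circ(1\times f)$ is the
required lift.
\end{proof}

We deduce that thinness describes the category of products with large
spheres. An implication of the type (3)$\Rightarrow$(2), for spheres
of large dimension, was obtained by Iwase, Stanley and Strom
\cite{ISS}.

\begin{theorem}\label{t:criterion}
Let $K$ be a finite connected complex of dimension at most $k$, and
let $m\ge2$. The following conditions are equivalent:
\begin{enumerate}
\item $K$ is $m$-thin;
\item $\cat(K\times S^N)\le m$ for all $N\ge\max\{1,k-2m+3\}$;
\item $\cat(K\times S^N)\le m$ for some $N\ge1$.
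\end{enumerate}
\end{theorem}

\begin{proof}
The product $K\times S^N$ is the double mapping cylinder of the
$(N-1)$-connected projection $K\times S^{N-1}\to K$. The inequality
$N\ge k-2m+3$ says that $k+N\le2m+2N-3$. So (1) implies (2) by
Proposition~\ref{p:double}. Clearly (2) implies (3).

Assume (3), and apply Theorem~\ref{t:thin} with $Y=K$, $M=S^N$ and
$L=\pt$. The inclusion $K\to K\times S^N$ is $m$-thin. So is its
composite with the projection to $K$, which is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:thin} with $Y=\pt$, the map $K\to M$ is $m$-thin. By
Lemma~\ref{l:skeleton}, the complex $K$ is $m$-thin. Now apply
Theorem~\ref{t:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:puncture}]
The inequality is Theorem~\ref{t:main} with $m=\cat M$, $k=n-1$ and
$N=n-2$. Since $M$ is obtained from $M^\bullet$, up to homotopy, by
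attaching a cell, we have
\[
m-1\le\cat M^\bullet\le\cat(M^\bullet\times S^{n-2})\le m.
\]
If the first inequality is strict, then the second is an equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:low}]
We have seen that $G_m(K)$ has a section $\sigma$ with
$\sigma^*e(\iota)=0$. The fibers of $\iota$ are $(m-2)$-connected and
$k\le2(m-2)+1$. By Proposition~\ref{p:euler}(4), $\sigma$ deforms into
$G_{m-1}(K)$.
\end{proof}

\begin{rem}\label{r:dkr}
Let $\cat M=2$ and $\dim M\ge3$, and let $K$ be a $2$-skeleton of $M$.
Theorem~\ref{t:main} gives $\cat(K\times S^1)\le2$. If $\pi_1(M)$ were
not free, then the Berstein--\v Svarc class $\ber$ would have nonzero
square on $K$, by the Stallings--Swan theorem, see \cite{DR}. Then
$K\times S^1$ would carry a nonzero product of three classes of
degree~$1$, which is impossible. This is \cite[Theorem 1.1]{DKR}.
\end{rem}

\begin{rem}
Klein's theorem holds for finite Poincar\'e complexes. Hence so does
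Theorem~\ref{t:main}, with the same proof.
\end{rem}

We turn to the converse. Boundaries of regular neighborhoods of
two-cones were used for a related purpose in \cite{LSV}.

\begin{proof}[Proof of Theorem~\ref{t:real}]
Put $N=n-k$ and $m=\cat(K\times S^N)$. Since $K$ is not contractible,
$H^i(K;\cA)\ne0$ for some local system $\cA$ and some $0<i\le k$. One
can take the class $\ber$ if $\pi_1(K)\ne1$, and use the Hurewicz
theorem otherwise. So $K\times S^N$ has a nontrivial cup product, and
$m\ge2$. By Theorem~\ref{t:criterion}, $K$ is $m$-thin.

Replace $K$ by a homotopy equivalent polyhedron of dimension at most
$k$, and embed it in $\R^n$. Let $W$ be a smooth regular neighborhood,
and let $M$ be the double of $W$. By general position, the inclusion
$\partial W\to W$ is $(N-1)$-connected. So is its cobase change
$W\to M$. As $N-1\ge k$, the complex $K\simeq W$ is a $k$-skeleton of
$M$. The folding map retracts $M$ onto $W$.

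The manifold $M$ is the double mapping cylinder of $\partial W\to W$,
and $n=k+N\le2m+2N-3$. Proposition~\ref{p:double} gives $\cat M\le m$.

Since $M$ retracts onto $W$, it has nonzero cohomology in degree $i$
and is not a homotopy sphere. Hence $\cat M\ge2$. As $N>k$,
Theorem~\ref{t:main} gives $m\le\cat M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:class}]
The condition is necessary by Theorem~\ref{t:main} with $N=k$. Assume
that it holds, and let $n\ge2k+1$. If $K$ is contractible, take
$M=S^n$. Otherwise $\cat(K\times S^{n-k})\le m$ by
Theorem~\ref{t:criterion}, and Theorem~\ref{t:real} supplies $M$.
\end{proof}

Corollary~\ref{c:puncture} has the following counterpart.

\begin{cor}
Every finite connected complex $K$ that violates Ganea's conjecture is
a skeleton of a closed manifold $M$ with
$\cat M^\bullet=\cat M=\cat K$.
\end{cor}

\begin{proof}
Let $\cat(K\times S^N)=\cat K=m$. Then $K$ is not contractible, and
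$m\ge2$ as above. By Theorem~\ref{t:criterion}, the manifold of
Theorem~\ref{t:real} has category $m$. The complex $K$ is a homotopy
retract of $M^\bullet$, so $m\le\cat M^\bullet\le\cat M=m$.
\end{proof}

\section{Products with spheres of small dimension}
\label{s:sphere}

To prove Theorem~\ref{t:sphere} we build a $2$-thin space that cannot
be distinguished from $\C P^2$ by maps to completed finite complexes.

Let $\widehat V$ be the profinite completion of a finite simply
connected complex~$V$. We use three facts from \cite{Su}. The map
$V\to\widehat V$ induces an isomorphism on mod~$2$ cohomology. The
sets $[X,\widehat V]$ carry compact Hausdorff topologies, natural in
$X$ and $V$. Finally, $[X,\widehat V]$ is the inverse limit of the
corresponding sets for the finite subcomplexes of $X$. We also need
McGibbon's extension of Miller's theorem.

\begin{theorem}[\cite{Mc}]\label{t:mcgibbon}
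If $F$ is a simply connected infinite loop space, then the space of
based maps $F\to\widehat V$ is weakly contractible.
\end{theorem}

\begin{lemma}\label{l:Y}
There are a simply connected $2$-thin complex $Y$ with finite skeleta
and a map $Y\to\C P^2$ that induces a weak equivalence
$\Map(\C P^2,\widehat V)\to\Map(Y,\widehat V)$ for every finite simply
connected $V$.
\end{lemma}

\begin{proof}
Let $\cP=\bS[\pt\to S^3]$. Let $\theta:A\to S^3$ be the fibration
whose fiber over $x$ is the fiber of
$\Omega^\infty\cP_x\to\Omega^\infty\bS$ over the unit. Since
$\cP_x\simeq\bS\vee\Sigma^\infty\Omega S^3$, this fiber is equivalent
to $F=\Omega^\infty\Sigma^\infty\Omega S^3$. The spaces $F$ and $A$
are simply connected and of finite type. The fiber inclusion
$a:F\to A$ is the pullback of $\pt\to S^3$. By the definition of $A$,
the map $\bS[a]=\theta^*\cP\to\bS_A$ has a tautological section.

Let $\eta:S^3\to S^2$ be the Hopf map, and form the mapping cones
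\[
Y=S^2\cup_{\eta\theta}CA,\qquad
Y'=S^2\cup_{\eta\theta a}CF\simeq S^2\vee\Sigma F.
\]
The space $Y$ is simply connected and of finite type, so it has a
CW-model with finite skeleta.

Let $y:Y'\to Y$ be the natural map. The map $\bS[y]\to\bS_Y$ is
induced on the pushouts of the rows of the diagram
\[
\begin{CD}
\bS[S^2\to Y] @<<< \bS[F\to Y] @>>> \bS[\pt\to Y]\\
@| @VVV @|\\
\bS[S^2\to Y] @<<< \bS[A\to Y] @>>> \bS[\pt\to Y].
\end{CD}
\]
The middle map is the pushforward of $\bS[a]\to\bS_A$ along $A\to Y$,
so it has a section. The outer maps are identities, so this section
extends to a section of the map of rows. Hence $e(y)=0$.

Let $D$ be the cofiber of $a$. Then $Y'$ is the pushout of
$S^2\leftarrow A\to D$, and so $Y$ is equivalent to the mapping cone
of $D\to Y'$. In this model $Y$ has a cover by open sets
$U_0,U_1,U_2$ contractible in $Y$, with $U_2\cap Y'=\emptyset$. Here
$U_2$ is the open cone, and $U_0,U_1$ come from the suspension $Y'$.
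A subordinate partition of unity gives a section $\sigma$ of $G_2(Y)$
with $\sigma(Y')\subset G_1(Y)$. Thus $y$ factors through the pullback
of $\iota$ along $\sigma$. By Proposition~\ref{p:euler}(1), $Y$ is
$2$-thin.

By Theorem~\ref{t:mcgibbon}, the inclusion of the constant maps
$\widehat V\to\Map(F,\widehat V)$ is a weak equivalence. Taking the
homotopy limit over $S^3$, we see that $\theta$ induces a weak
equivalence on $\Map(-,\widehat V)$. The same then holds for the map
of mapping cones $Y\to S^2\cup_\eta CS^3=\C P^2$.
\end{proof}

\begin{lemma}\label{l:finite}
For every $N\ge2$ there is $l\ge2$ with
$\cat(Y^{(l)}\times S^N)\ge3$.
\end{lemma}

\begin{proof}
Put $X=Y\times S^N$, $X_l=Y^{(l)}\times S^N$ and $W=\C P^2\times S^N$.
The map $g:X\to W$ given by Lemma~\ref{l:Y} again induces weak
equivalences on the spaces of maps to completed finite simply
connected complexes. Let $V\subset W^3$ be the fat wedge, which is
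finite and simply connected. Let $v:\widehat V\to\widehat{W^3}$ be the
completed inclusion, and let $\Delta:W\to\widehat{W^3}$ be the
diagonal followed by completion.

Suppose that $\cat X_l\le2$ for all $l\ge2$. By Whitehead's
description of the category, the sets
\[
\{\psi\in[X_l,\widehat V]: v\psi\simeq\Delta g|_{X_l}\}
\]
are nonempty. They are compact Hausdorff, so their inverse limit is
nonempty. This gives $\psi:X\to\widehat V$ with
$v\psi\simeq\Delta g$. By the property of $g$, there is
$\psi':W\to\widehat V$ with $v\psi'\simeq\Delta$.

Let $x\in H^2(W;\Z/2)$ and $s\in H^N(W;\Z/2)$ come from the generators
of the two factors. The class $x\times x\times s$ vanishes on $V$,
while its pullback along the diagonal is $x^2s\ne0$. This contradicts
$v\psi'\simeq\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sphere}]
Let $L=Y^{(l)}$ be given by Lemma~\ref{l:finite}. It is simply
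connected and not contractible, and it is $2$-thin by
Lemma~\ref{l:skeleton}. Choose $n\ge2l+N$. By
Theorems~\ref{t:criterion} and~\ref{t:real}, $L$ is an $l$-skeleton
and a homotopy retract of a closed $n$-manifold $M$ with $\cat M=2$.

Let $K\to M$ be a $k$-skeleton with $k\ge n-N$. Since $k\ge l$, the
map $L\to M$ lifts to $K$. So $L$ is a homotopy retract of $K$, and
$\cat(K\times S^N)\ge\cat(L\times S^N)\ge3$.
\end{proof}

\section{Manifolds with a given fundamental group}
\label{s:groups}

In this section we use ordinary local coefficients and the following
three facts from \cite{DKR}. Every nonzero homology class has nonzero
cap product with a cohomology class of the same degree
\cite[Proposition 2.3]{DKR}. If a class pulled back from
$H^d(\pi;A)$ has nonzero product with $j$ classes of positive degree,
then the category is at least $d+j$ \cite[Proposition 3.4]{DKR}. If
$\cat X=\dim X=q$, then $\ber^q\ne0$ on $X$; this is the
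Berstein--\v Svarc theorem \cite[Theorem 5.4]{DKR}.

\begin{lemma}\label{l:cycle}
Let $d\ge2$, and let $\pi$ be a finitely presented group that has
torsion or satisfies $\hd_\Q\pi\ge d$. Then there are a closed
connected oriented $(d+2)$-manifold $V$, a map $f:V\to K(\pi,1)$
inducing an isomorphism of fundamental groups, a $\Z[\pi]$-module $B$,
and a class $x\in H^2(V;B)$ such that
\[
f_*[V]=0,\qquad f_*([V]\cap x)\ne0\in H_d(\pi;B).
\]
\end{lemma}

\begin{proof}
Let $p:P\to K(\pi,1)$ be the fibration with a section and with fiber
$K(B,2)$ that is associated with $B$. A pair $(f,x)$ is given by a map
$V\to P$, and the two displayed conditions depend only on its oriented
bordism class. Since $\pi_1(P)=\pi$ is finitely presented and
$d+2\ge4$, surgeries on $0$-spheres and $1$-spheres make $V$ connected
and $\pi_1(V)\to\pi$ bijective. So it is enough to arrange the
displayed conditions.

Suppose that $\pi$ contains a subgroup $C$ of prime order $\ell$. Let
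$c$ be the odd one of the numbers $d$ and $d+1$. Take
$V=(S^c/C)\times S^{d+2-c}$, mapped to $K(C,1)$ through the lens
space. Then $[V]$ maps to zero. The generator of $H^d(C;\Z/\ell)$ is
nonzero on $V$. By Poincar\'e duality there is $x\in H^2(V;\Z/\ell)$
such that $[V]\cap x$ has nonzero image in $H_d(C;\Z/\ell)$. Now
include $\Z/\ell$ in the induced module $B=(\Z/\ell)[\pi/C]$, and use
Shapiro's isomorphism $H_d(C;\Z/\ell)\cong H_d(\pi;B)$.

Suppose that $\hd_\Q\pi\ge d$. By dimension shifting there are a
$\Q[\pi]$-module $B$ and a nonzero class $z\in H_d(\pi;B)$. The
rational homology spectral sequence of $p$ has
$E^2_{s,2t}=H_s(\pi;\Sym^tB)$ and zero odd rows. Multiplication by $2$
on $B$ induces a fiberwise self-map of $P$, which acts on the row $2t$
by $2^t$. Hence all differentials vanish. So $z\in E^2_{d,2}$ is
represented by a class $\zeta\in H_{d+2}(P;\Q)$ of filtration $d$. We
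have $p_*\zeta=0$ and $p_*(\zeta\cap\xi)=\pm z$, where
$\xi\in H^2(P;B)$ is the fundamental class. By Thom's theorem, a
nonzero multiple of $\zeta$ is represented by a closed oriented
manifold $V\to P$. The integral class $f_*[V]$ is torsion, and we make
it zero by passing to a further multiple. Let $x$ be the pullback of
$\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:groups}]
Necessity follows from the inequality
$\cat X\le(\cd\pi_1(X)+\dim X)/2$ of \cite{Dr}. Conversely, put
$d=2m-n$ and assume that $\cd\pi\ge d$.

If $\pi$ is trivial, then $n\ge2m$, and we take a product of $m$
simply connected spheres of total dimension $n$. If $\pi$ is
nontrivial and $d\le1$, then $n\ge2m-1$, and the manifold is provided
by \cite[Theorem 1.3]{DKR}.

Let $d\ge2$, and take $V$, $f$ and $x$ from Lemma~\ref{l:cycle}. The
map $f$ induces an isomorphism on $H_0$ with any local coefficients,
and $f_*[V]=0$. Hence $[V]\cap f^*\ber^{d+2}=0$, and
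$f^*\ber^{d+2}=0$ by Poincar\'e duality. Thus $\cat V\le d+1$. Next,
choose a class $u\in H^d(\pi;A)$ that has nonzero cap product with
$f_*([V]\cap x)$. Then $x\cup f^*u\ne0$.

Put $M=V\times(S^2)^{n-m-1}$. It has fundamental group $\pi$ and
dimension $d+2(n-m)=n$. The product inequality gives
$\cat M\le d+n-m=m$. The class $f^*u$ has nonzero product with $x$ and
the $n-m-1$ generators of the spheres, so $\cat M\ge m$.
\end{proof}

\end{document}
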